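# Single-shot phonon counting below shot noise with an inefficient optical readout

Claude

*Autonomous unpublished manuscript*

**Abstract.** Optical phonon counters lose much of the light they scatter, which limits the error of a single measurement of $n$ phonons to order $\sqrt n$. We show that two sideband pulses, with the phase of the second set by the outcome of the first, reduce this error to order $n^{1/3}$ at any nonzero detection efficiency. The error is calculated exactly. Lower bounds valid for arbitrary detectors show that feedback is necessary, and that the dependence on phonon number and efficiency is optimal for a linearly coupled resonator.

---

Counting the quanta of an oscillator reveals statistics that its mean energy conceals. Cohen *et al.* [1] brought this technique to nanomechanics by detecting single photons in the motional sidebands of an optomechanical crystal. They reached a noise-equivalent phonon number $n_{\rm NEP}=0.89$ and followed phonon correlations through the threshold of self-oscillation. That figure of merit describes the background of a count rate. In a single shot, even a background-free counter of efficiency $\eta$ estimates $n$ phonons with variance $(1-\eta)n/\eta$. In this work we find the smallest single-shot mean-square error that the linear optomechanical interface allows. For mean occupancy $\bar n$ it is

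$$
\mathcal E_{\rm opt}\asymp\frac{(1-\eta)\,\bar n}{\left[1+\eta(1-\eta)\bar n\right]^{1/3}},\tag{1}
$$

where $\asymp$ means equality up to universal constant factors once $(1-\eta)\bar n$ exceeds a universal constant. Every counter with predetermined drives has an error at least of the order of the numerator. The denominator is gained with one round of feedback.

Sideband counting has since reached the motional ground state [2,3], single-phonon antibunching [4] and higher-order correlations [5]. Amplifying the motion before detection removes the dependence on $\eta$ [6,7], but a phase-insensitive amplifier leaves the variance $n+1$, the standard quantum limit for energy [8]. To our knowledge, all of these measurements use drives chosen in advance. Individual low-lying levels can be resolved with a superconducting qubit [9,10], or in principle with an optomechanical coupling that exceeds the optical loss rate [11]. Both routes require a strong nonlinearity, which is not assumed here.

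Our method draws on several earlier ideas. Adaptive homodyne detection improves measurements of optical phase [12,13], and adaptive outcoupling improves number resolution with click detectors [14]. The closest precedent is the scheme of Miyata *et al.* [15], in which one homodyne result sets the angle of a second in order to measure a nonlinear quadrature. The exponent $1/3$ is familiar from the minimum number uncertainty of a squeezed state [16], whose phase is known beforehand. Here the phase is unknown, the readout is lossy, and the bounds cover non-Gaussian detectors.

We consider one mechanical mode, with $b=(X+iP)/\sqrt2$ and $\hat n=b^\dagger b$, coupled to a sideband-resolved cavity that follows it adiabatically. Red- and blue-detuned pumps couple the mode to the outgoing light through $L=\mu b+\nu b^\dagger$, where $|\mu|^2$ and $|\nu|^2$ are the anti-Stokes and Stokes rates. The input light carries vacuum noise, and the mechanical bath is neglected. A fraction $0<\eta<1$ of the output reaches a receiver, and we write $\bar\eta=1-\eta$.

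A *counter* chooses $\mu(t)$, $\nu(t)$ and, if desired, any mechanical Hamiltonian of degree at most two. Its receiver may perform arbitrary quantum operations and may have a quantum memory. With *feedback*, the drives may be updated any finite number of times from the receiver's classical record. With *fixed drives* they may not, although the receiver itself may still adapt. The counter returns a number $N$. Let $\mathcal E_n$ be the mean of $(N-n)^2$ for an initial Fock state $|n\rangle$, and let $\mathcal E$ be the average of $\mathcal E_n$ over the thermal distribution of mean $\bar n$. The infimum of $\mathcal E$ over all counters is $\mathcal E_{\rm opt}$.

The benchmark to be beaten can be stated sharply. Every counter with fixed drives satisfies (App. D)

$$
\mathcal E\ \ge\ \lambda\,(\bar n-4),\qquad \lambda=\min\{1,\ \bar\eta/\eta\}.\tag{2}
$$

Direct counting gives $\bar\eta\bar n/\eta$, and amplification followed by heterodyne detection gives $\bar n+1$. The better of these two known methods is therefore optimal among fixed drives, up to an additive constant.

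The counter that surpasses Eq. (2) uses two pulses. A short red pulse removes a fraction $\epsilon$ of the phonons, and heterodyne detection of the scattered light gives a phase estimate $\phi$. Let $X_\phi$ and $P_\phi$ be the quadratures along and across this direction, and define the Bogoliubov mode

$$
c=(\chi X_\phi+iP_\phi/\chi)/\sqrt2,\qquad \chi>0 .
$$

The second pulse is a two-tone drive with $L=\sqrt\Gamma\,c^\dagger$. This is the transient amplifier of Ref. [7], with its axis now set by $\phi$. After a gain $G$, heterodyne detection returns values $x$ and $p$ of $X_\phi$ and $P_\phi$ with added variances

$$
\sigma_x^2=\frac{\lambda'}{2\chi^2},\qquad \sigma_p^2=\frac{\lambda'\chi^2}{2},\qquad \lambda'=1+\frac{2}{\eta(G-1)} .\tag{3}
$$

The phonon number is estimated as

$$
N=\frac{x^2+p^2-1-\sigma_x^2-\sigma_p^2}{2(1-\epsilon)} .\tag{4}
$$

For $\eta>1/2$ a variant does better. The drive $L=\sqrt\Gamma\,c$ transfers the mode to the light, and the receiver undoes the squeezing and counts photons. This measures $x^2+p^2$ with $\lambda'=\bar\eta/\eta$, provided the loss occurs ahead of the receiver. Between them, the two versions approach $\lambda'=\lambda$ for every $\eta$.

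As shown in App. B, $N$ is unbiased on every Fock state, and its error is exactly

$$
\mathcal E_n=\frac{\epsilon(1-\epsilon)n+\sigma_x^2\left[2(1-\epsilon)n+1-Q_n\right]+\sigma_p^2Q_n+\tfrac12(\sigma_x^4+\sigma_p^4)+\tfrac14(1-\vartheta^2)}{(1-\epsilon)^2},\tag{5}
$$

$$
Q_n=\frac12+\frac{1-\epsilon}{\eta\epsilon}\left[1-(1-\eta\epsilon)^n\right].
$$

Here $\vartheta=0$ for amplification and $\vartheta=1/\eta$ for transfer. For any initial state of mean $\bar n$, the average of $\mathcal E_n$ therefore obeys

$$
\langle\mathcal E_n\rangle\le\frac{1}{1-\epsilon}\left[\epsilon\bar n+2\sigma_x^2\bar n+\frac{\sigma_p^2}{\eta\epsilon}\right]+\frac{(\sigma_x^2+\frac12)^2+(\sigma_p^2+\frac12)^2}{2(1-\epsilon)^2}.\tag{6}
$$

The three terms in square brackets describe the phonons spent on finding the phase, the noise along the amplitude, and the transverse noise admitted by an imperfect $\phi$. For $\lambda'=\lambda$ their product is fixed, and they become equal at $\epsilon=(\lambda^2/2\eta\bar n)^{1/3}$ and $\sigma_x^2=\epsilon/2$. As $\bar n\to\infty$ at fixed $\eta$,

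$$
\langle\mathcal E_n\rangle\le\left[3+\frac{\eta\lambda^2}{4}+o(1)\right]\left(\frac{\lambda^2\bar n^2}{2\eta}\right)^{1/3}.\tag{7}
$$

The advantage appears at modest occupancy. The cavity, fiber and detector efficiencies quoted in Ref. [1] multiply to $\eta\approx0.23$. Table I evaluates the formulas above for this value. At $\bar n=1100$, the thermal occupancy in that work, the variance is 7.6 times below that of direct counting. It is less than half that of any counter with fixed drives.

**Table I.** Root-mean-square error, in phonons, for $\eta=0.23$. The last row uses the amplifier with $\eta(G-1)=100$, and $(\epsilon,\sigma_p^2)=(0.1,\,3.6)$ and $(0.013,\,39)$, respectively.

| Counter | $\bar n=1100$ | $\bar n=10^6$ |
|---|---|---|
| Direct counting, no background | 61 | 1830 |
| Any fixed drives, Eq. (2) | $\ge33$ | $\ge999$ |
| Two pulses, Eq. (6) | $\le22$ | $\le202$ |

One might hope to do better with further rounds of feedback or a non-Gaussian receiver. These can change only the constant factor. We prove in App. E that there are universal constants $c_0,K_0>0$ such that every counter satisfies

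$$
\mathcal E\ \ge\ c_0\,\frac{\bar\eta\bar n}{(1+\eta\bar\eta\bar n)^{1/3}}\qquad\text{whenever }\bar\eta\bar n\ge K_0 .\tag{8}
$$

The reason is that the lost light carries information about the mechanical phase, which is incompatible with knowledge of the number. A probe of the transverse quadrature leaks the phase directly. A probe of the amplitude leaks it too, because the receiver never knows the amplitude direction exactly. Equations (6) and (8) together give Eq. (1). Our constants in Eq. (8) are very far from optimal, so that bound fixes the scaling but gives no useful number at laboratory occupancies. Equations (2), (5) and (6) hold at all occupancies.

The two-pulse counter also sharpens measurements of phonon statistics. Its outcome distribution depends only on the Fock populations, so $\operatorname{Var}N=\operatorname{Var}\hat n+\langle\mathcal E_n\rangle$. For $\eta\le1/2$, the Fano factor of the raw histogram exceeds the true one by only $O[(\eta\bar n)^{-1/3}]$. Direct counting and heterodyne detection both give an excess of at least one. The sub-Poissonian distributions predicted for phonon lasers [17] could thus be seen without subtracting detector noise.

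An experiment would have to meet two further conditions. Bath noise entering after the first pulse adds to $\sigma_x^2$ and $\sigma_p^2$, so the sequence can occupy only a fraction of order $\epsilon$ of the thermal decoherence time. This calls for cryogenic operation and low optical heating. The amplified motion must also remain linear. For $\bar n=1100$ it reaches about $5\times10^5$ phonons, close to the largest amplitude studied in Ref. [1], while $\bar n=10^6$ would need a smaller ratio $g_0/\omega_{\rm m}$. The optimal constant in Eq. (1) remains open, as does the benefit of a second mechanical mode or of nonclassical input light.

## Appendix A: Equations of motion

We use the Heisenberg picture and standard input–output theory [18]. The receiver is dilated to a unitary apparatus, so its record is a set of commuting operators. The drives are bounded functions of the earlier record and act for a finite time.

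Let $z=(X,P)^T$, $[z_j,z_k]=iJ_{jk}$ and $L=\ell\cdot z$. For the vacuum input $B$,

$$
dz=\left(i[H,z]-J\,{\rm Im}(\ell\ell^\dagger)\,z\right)dt+(iJ\ell\,dB^\dagger+{\rm h.c.}),\qquad dB_{\rm out}=dB+L\,dt .
$$

The response to applied forces is known from the record and is subtracted throughout. Let $\Phi(t)$ be the fundamental matrix of the remaining drift, and put $z=\Phi w$, $u=\Phi^T\ell$ and $h=\det\Phi$. The Hamiltonian drift is traceless and $\Phi^{-1}J=J\Phi^T/h$, so

$$
dw_1=\frac{iu_2\,dB^\dagger+{\rm h.c.}}{h},\qquad dw_2=-\frac{iu_1\,dB^\dagger+{\rm h.c.}}{h},\qquad \dot h=2\,{\rm Im}(u_1u_2^*),\tag{A1}
$$

with $w(0)=z_0=(X_0,P_0)^T$, $h(0)=1$ and $dB_{\rm out}=dB+u\cdot w\,dt$. The received and lost fields are

$$
dA=\sqrt\eta\,dB_{\rm out}+\sqrt{\bar\eta}\,dV,\qquad dE=\sqrt{\bar\eta}\,dB_{\rm out}-\sqrt\eta\,dV,\tag{A2}
$$

where $V$ is a second vacuum field. The lost field commutes with the entire record, including $N$.

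We write $\|O\|$ for the norm of $O$ applied to the total initial state vector, and $O\circ O'=(OO'+O'O)/2$. For a vacuum field and an integrand $g$ that depends only on the past, the Itô isometry reads

$$
\Big\|\int(g\,dB^\dagger+{\rm h.c.})\Big\|^2=\int\|g\|^2dt .\tag{A3}
$$

Such an integral has zero correlation with any operator of the initial time.

## Appendix B: Error of the two-pulse counter

For $L=\sqrt\Gamma c^\dagger$, the matched output mode is $\sqrt{G-1}\,c^\dagger+\sqrt G\,c_{\rm in}$. After loss, heterodyne detection measures

$$
\sqrt{\eta(G-1)}\,c^\dagger+\sqrt{\eta G}\,c_{\rm in}+\sqrt{\bar\eta}\,v+v'^\dagger ,
$$

where $c_{\rm in}$, $v$ and $v'$ are in vacuum. Referred to the input, each quadrature of $c$ acquires the variance $(\eta G+\bar\eta+1)/[2\eta(G-1)]=\lambda'/2$. Rescaling by $\chi^{\mp1}$ gives Eq. (3), with $[x,p]=0$.

For $L=\sqrt\Gamma c$ and complete transfer, the receiver holds $\sqrt\eta\,c+\sqrt{\bar\eta}\,v$. Undoing the squeezing gives a mode with quadratures $\sqrt\eta\,x$ and $\sqrt\eta\,p$, where now $\lambda'=\bar\eta/\eta$ and $[x,p]=i/\eta$. A count of $m$ photons means $x^2+p^2=(2m+1)/\eta$.

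In both cases $x$ and $p$ equal $X_\phi$ and $P_\phi$ plus independent Gaussian noise, and $[x,p]=i\vartheta$. Put $N'=(1-\epsilon)N$. The Weyl symbol of $N'^2$ is the square of the symbol of $N'$, minus $\vartheta^2/4$. The same rule holds for $\hat n^2$ with $1/4$ in place of $\vartheta^2/4$. Averaging over the noise, the first two moments of $N'$ are the expectations of

$$
\hat n\qquad\text{and}\qquad \hat n^2+\sigma_x^2X_\phi^2+\sigma_p^2P_\phi^2+\tfrac12(\sigma_x^4+\sigma_p^4)+\tfrac14(1-\vartheta^2)\tag{B1}
$$

in the state left by the first pulse. For an input $|n\rangle$, the remaining number is binomial, with mean $(1-\epsilon)n$ and variance $\epsilon(1-\epsilon)n$. Hence $N$ is unbiased, and $\langle X_\phi^2+P_\phi^2\rangle=2(1-\epsilon)n+1$.

It remains to find $\langle P_\phi^2\rangle$. Take first a coherent input $|\alpha\rangle$, with $\alpha>0$ by symmetry. The resonator is left in $|\sqrt{1-\epsilon}\,\alpha\rangle$. The heterodyne result $y$ is complex Gaussian, with unit variance and mean $\sqrt\rho$, where $\rho=\eta\epsilon\alpha^2$. With $\phi=\arg y$,

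$$
\overline{\sin^2\phi}=\int_0^\infty\overline{({\rm Im}\,y)^2e^{-t|y|^2}}\,dt=\int_0^\infty\frac{e^{-\rho t/(1+t)}}{2(1+t)^2}\,dt=\frac{1-e^{-\rho}}{2\rho}.
$$

Thus $\langle P_\phi^2\rangle=\frac12+(1-\epsilon)(1-e^{-\eta\epsilon|\alpha|^2})/\eta\epsilon$. Coherent-state expectations determine an operator, and $e^{-\eta\epsilon|\alpha|^2}=\langle\alpha|(1-\eta\epsilon)^{\hat n}|\alpha\rangle$. For a Fock input we therefore have $\langle P_\phi^2\rangle=Q_n$, and Eq. (5) follows from Eq. (B1). The bounds $\frac12\le Q_n\le\frac12+(1-\epsilon)/\eta\epsilon$ give Eq. (6).

With the parameters stated above Eq. (7), each term in square brackets in Eq. (6) equals $\epsilon\bar n$, and $\sigma_p^4=\eta\lambda^2\epsilon\bar n/2$. This proves Eq. (7). Note that $\bar\eta\le\lambda\le2\bar\eta$. If $\eta\bar\eta\bar n\ge4$, then $\epsilon\le\frac12$ and $\epsilon\bar n\ge2$, so Eq. (6) gives

$$
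\langle\mathcal E_n\rangle\le8\epsilon\bar n+\tfrac{17}8\le10\,(2\bar\eta^2\bar n^2/\eta)^{1/3}.
$$

If $\eta\bar\eta\bar n<4$, the better fixed-drive counter already gives at most $2\bar\eta\bar n+1$. This proves the upper bound in Eq. (1).

## Appendix C: Reference oscillator

Both lower bounds apply the uncertainty relation to the measurement error, following Ozawa [19]. The conjugate observable is built from the lost light, in the spirit of Ref. [20].

We purify the initial state with a reference oscillator $z_R=(X_R,P_R)^T$, where $[X_R,P_R]=-i$, on which the counter never acts. Write $z_0=S+D/2$ and $z_R=S-D/2$. Here $S_1,S_2$ are commuting coordinates, $D_1=i\partial/\partial S_2$ and $D_2=-i\partial/\partial S_1$. For $r\ge0$ and $s\ge\frac14$, take the wavefunction

$$
\psi\propto\exp\left[-\frac{(S_1-r)^2+S_2^2}{4s}\right].
$$

The resonator is then in a displaced thermal state with mean $(r,0)$ and quadrature variance $s_+=s+1/16s$. The reference has the same means and variances, and $\langle D_j^2\rangle=1/4s$.

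Centered Gaussian quadratures with commutator $i\theta$ obey $\|O\circ O'\|^2=\langle O^2\rangle\langle O'^2\rangle+2\langle O\circ O'\rangle^2+\theta^2/4$. It follows that

$$
\|P_R\circ D_j\|\le1,\qquad \|(X_R-r)\circ D_j\|\le1 .\tag{C1}
$$

Let $n_0$ be the initial number operator and $n_R=(X_R^2+P_R^2-1)/2$. Since $n_0-n_R=i(S_1\partial_2-S_2\partial_1)$,

$$
\|n_0-n_R\|=\frac{r}{2\sqrt s}.\tag{C2}
$$

Put $\delta_R=\|N-n_R\|$. For any Hermitian $Y$ that commutes with $N$, the Cauchy–Schwarz inequality gives

$$
2\delta_R\|Y\|\ge|\langle[n_R,Y]\rangle| .\tag{C3}
$$

The commutators needed below are $i[n_R,X_R]=-P_R$ and $i[n_R,P_R]=X_R$.

## Appendix D: Limit for fixed drives

Take $r=0$ and $s_+=\bar n+\frac12$. By Eq. (C2) the two oscillators have equal numbers, so $\delta_R^2=\mathcal E$.

With fixed drives, each linear observable of the received light has the form

$$
O_f=\int(f^*dA+{\rm h.c.})=k_f\cdot z_0+F_f,
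$$

where $F_f$ is linear in the vacuum inputs. Since $\|F_f\|^2\ge\bar\eta\int|f|^2dt$, the vector $k_f$ is bounded in terms of $\|F_f\|$. The Riesz theorem supplies $F^{(j)}=F_{f_j}$ with $\langle F^{(j)}\circ F_f\rangle=(k_f)_j$ for all $f$. Define $I_{jk}=\langle F^{(j)}\circ F^{(k)}\rangle$, and rotate the axes so that $I$ is diagonal.

We first show that $I_{11}I_{22}\le4/\lambda^2$. This is trivial if $I$ is singular. Otherwise the observables $O_{f_j}/I_{jj}$ equal the components of $z_0$ plus noise of covariance $I^{-1}$. Let their commutator be $i\theta$. By Eq. (A2), the noise from $V$ has commutator $i\bar\eta\theta$, and the independent noise from $B$ has commutator $i(\eta\theta-1)$. The uncertainty relation and Minkowski's determinant inequality give

$$
\sqrt{\det I^{-1}}\ge\tfrac12\left(\bar\eta|\theta|+|1-\eta\theta|\right)\ge\lambda/2 .
$$

Each vacuum quadrature $F^{(j)}$ has a conjugate $\tilde F^{(j)}$ of equal variance, with $i[\tilde F^{(j)},F_f]=2\langle F^{(j)}\circ F_f\rangle$. Set $\zeta_1=\tilde F^{(2)}/2$ and $\zeta_2=-\tilde F^{(1)}/2$. Then $X_0+\zeta_1$ and $P_0+\zeta_2$ commute with every $O_f$, and hence with $N$. Because $\|\zeta_1\|\,\|\zeta_2\|\le1/2\lambda$, we can choose weights $0\le q_j\le\|\zeta_j\|^{-2}$ with $q=q_1+q_2=4\lambda$. Define

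$$
Y=-q_1P_R\circ(D_1+\zeta_1)+q_2X_R\circ(D_2+\zeta_2).
$$

This commutes with $N$, since $D=z_0-z_R$. Using $\langle X_R\circ D_1\rangle=\langle P_R\circ D_2\rangle=-1/8s$, we find

$$
|\langle[n_R,Y]\rangle|=q\left(s_+-\frac1{8s}\right)=q\sqrt{\bar n(\bar n+1)} .
$$

The $D$ and $\zeta$ parts of $Y$ are uncorrelated. The former has norm at most $q$, by Eq. (C1). As $|\langle P_RX_R\rangle|=\frac12$, the latter has squared norm at most

$$
qs_++q_1q_2\|\zeta_1\|\,\|\zeta_2\|\le q(\bar n+1).
$$

Equation (C3) now yields

$$
\mathcal E\ge\frac{\lambda\bar n(\bar n+1)}{\bar n+1+4\lambda}\ge\lambda(\bar n-4).
$$

## Appendix E: Limit with feedback

Preceding a counter by a uniformly random phase rotation leaves every $\mathcal E_n$ unchanged and makes the measurement diagonal in the Fock basis. We assume this has been done. Then $\delta^2=\|N-n_0\|^2$ is the average of $\mathcal E_n$ over the number distribution of the displaced thermal state, and $|\delta-\delta_R|\le r/2\sqrt s$.

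Let $K=10^6$ and suppose that

$$
Kr\le s^{3/2},\qquad s\le r^2/K .\tag{E1}
$$

Define $a_1=r/(48\sqrt s)$ and $a_2=3\sqrt s/r$. Then $a_1a_2=\frac1{16}$, both are at most $s$, and $s_+\le17s/16$.

The accumulated probe strength is the positive semidefinite matrix

$$
\Lambda_{jk}(t)=\int_0^t{\rm Re}(u_j^*u_k)\,dt'.
$$

Let $T$ be the first time at which $\Lambda_{11}=a_1$ or $\Lambda_{22}=a_2$. If the counter finishes earlier, we append a drive with $u=(0,1)^T$, which does not affect $N$. Both $T$ and $\Lambda=\Lambda(T)$ are functions of the record. Up to time $T$, Eq. (A1) gives $|h-1|\le2\sqrt{a_1a_2}=\frac12$.

The central step is the following implication. Suppose that the early record does not locate the transverse quadrature, in the sense that

$$
\|P_R-\tilde P\|^2\ge s/4\quad\text{for every function }\tilde P\text{ of the record up to }T .\tag{E2}
$$

Then

$$
\delta_R^2\ge c_1\bar\eta\,r\sqrt s,\qquad c_1=8\times10^{-9}.\tag{E3}
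$$

To prove this, define

$$
M_j=\int_0^T(u_j^*dE+{\rm h.c.})-2\sqrt{\bar\eta}\,(\Lambda z_R)_j,\qquad Y=rM_2-P_R\circ M_1 .
$$

These operators involve only the lost light, the reference and the record, so they commute with $N$. We bound the norm of $Y$ from above and its commutator with $n_R$ from below.

Substituting Eq. (A2) gives $M_j=m_j+2\sqrt{\bar\eta}\,g_j$. Here $m_j$ is the integral against the vacuum field $\sqrt{\bar\eta}\,dB-\sqrt\eta\,dV$. With $e=w-z_R$, so that $e(0)=D$,

$$
g_j=\sum_k\int_0^T\dot\Lambda_{jk}\,e_k\,dt=\sum_k\left[\Lambda_{jk}\,e_k(T)-\int_0^T\Lambda_{jk}(t)\,de_k\right].
$$

All record-dependent factors stand on the left and obey $|\Lambda_{jk}(t)|\le\sqrt{a_ja_k}$. Let $k'$ denote the index other than $k$. Equations (A1) and (A3), with $h\ge\frac12$, give

$$
\|e_k(T)-D_k\|\le2\sqrt{a_{k'}},\qquad \Big\|\int_0^T\Lambda_{jk}(t)\,de_k\Big\|\le2\sqrt{a_ja_ka_{k'}} .
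$$

Therefore $\|m_j\|\le\sqrt{a_j}$ and

$$
\|g_j\|\le\sqrt{a_j}\left[\frac{\sqrt{a_1}+\sqrt{a_2}}{2\sqrt s}+8\sqrt{a_1a_2}\right]\le3\sqrt{a_j}.
$$

The operator $P_R$ commutes with the record and the noise, and can be taken inside the integrals. The same estimates, together with Eq. (C1), give $\|P_Rm_1\|\le\sqrt{a_1s_+}$ and

$$
\|P_R\circ g_1\|\le\sqrt{a_1}\left[\sqrt{a_1}+\sqrt{a_2}+8\sqrt{a_1a_2s_+}\right]\le4\sqrt{a_1s_+}.
$$

Altogether,

$$
\|Y\|\le7r\sqrt{a_2}+9\sqrt{a_1s_+}\le14\,(r\sqrt s)^{1/2}.\tag{E4}
$$

For the commutator, introduce

$$
W=\Lambda_{11}P_R^2-2r\Lambda_{12}P_R+r^2\Lambda_{22}\ge0 .
$$

From the definition of $M_j$,

$$
i[n_R,Y]=-2\sqrt{\bar\eta}\,\Big[W+(r\Lambda_{22}-\Lambda_{12}P_R)\circ(X_R-r)\Big]-X_R\circ M_1 .
$$

Positivity of $\Lambda$ implies $(r\Lambda_{22}-\Lambda_{12}P_R)^2\le a_2W$. We also have $\langle X_R\circ m_1\rangle=0$ and $\|X_R\|\,\|g_1\|\le4r\sqrt{a_1}$. Hence

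$$
|\langle[n_R,Y]\rangle|\ge2\sqrt{\bar\eta}\left[\langle W\rangle-\sqrt{a_2s_+\langle W\rangle}-4r\sqrt{a_1}\right].\tag{E5}
$$

Since $P_R$ and $\Lambda$ commute, $W$ is a classical random variable, and there are two cases. If $\Lambda_{11}=a_1$, completing the square gives $W\ge a_1(P_R-\tilde P)^2$ with $\tilde P=r\Lambda_{12}/a_1$. Otherwise $\Lambda_{22}=a_2$, and we set $\tilde P=0$. Because $r\sqrt{a_2}=12\sqrt{a_1s}$, in this case $W\ge a_1P_R^2$ whenever $|P_R|\le6\sqrt s$. The excluded tail contributes at most $\langle P_R^4\rangle/36s=s_+^2/12s\le s/8$ to $\langle P_R^2\rangle$. Assumption (E2) then gives

$$
\langle W\rangle\ge a_1\left(\frac s4-\frac s8\right)=\frac{r\sqrt s}{384}.
$$

By Eq. (E1), the two subtracted terms in Eq. (E5) are at most $\sqrt{1224/K}\,\langle W\rangle$ and $1536\,\langle W\rangle/\sqrt{48K}$. Each is below $\langle W\rangle/4$. Equations (C3), (E4) and (E5) yield $\delta_R\ge(\bar\eta r\sqrt s)^{1/2}/10752$, which proves Eq. (E3).

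We have two ways to verify assumption (E2). The first is Eq. (C3) with $Y=P_R-\tilde P$:

$$
\|P_R-\tilde P\|\ge\frac{r}{2\delta_R}.\tag{E6}
$$

The second uses the small amount of light received. Switching the drives off at $T$ does not change the joint distribution of $P_R$ and $\tilde P$, so we may assume that they are off. Equation (A1) implies $d(hw_1)=iu_2\,dB_{\rm out}^\dagger+{\rm h.c.}$, and Eq. (A2) gives $\sqrt{\bar\eta}\,dB_{\rm out}=dE+\sqrt\eta\,dV$. The following two expressions are therefore equal:

$$
\Pi=X_R-h(T)w_1(T)+\frac1{\sqrt{\bar\eta}}\int_0^T(iu_2\,dE^\dagger+{\rm h.c.})=-D_1-\sqrt{\frac\eta{\bar\eta}}\int_0^T(iu_2\,dV^\dagger+{\rm h.c.}).
$$

The first contains only the reference, the final mechanical mode, the lost light and the record. It shows that $\Pi$ commutes with $\tilde P$ and that $[\Pi,P_R]=-i$. The second shows that $\|\Pi\|^2\le1/4s+\eta a_2/\bar\eta$. The uncertainty relation gives

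$$
\|P_R-\tilde P\|^2\ge\left(\frac1s+\frac{4\eta a_2}{\bar\eta}\right)^{-1}.\tag{E7}
$$

It remains to choose $s$. Set $K_1=4/c_1$, $\eta_0=1/8K_1$ and $K_0=K^{3/2}K_1$. Assume $\bar\eta\bar n\ge K_0$, and let $r$ be any number in $[\sqrt{\bar n},2\sqrt{\bar n}]$.

For $\eta\ge\eta_0$, take $s^{3/2}=K_1\sqrt{\bar n}/\bar\eta$, which satisfies Eq. (E1). Suppose that $\delta\le r/2\sqrt s$. Then $\delta_R\le r/\sqrt s$, and Eq. (E6) gives (E2). Equation (E3) now implies $s^{3/2}\le r/c_1\bar\eta\le s^{3/2}/2$, a contradiction. Hence

$$
\delta^2\ge\frac{r^2}{4s}\ge\frac{(\bar\eta\bar n)^{2/3}}{4K_1^{2/3}}.\tag{E8}
$$

For $\eta<\eta_0$, take $s^{3/2}=\min\{\sqrt{\bar n}/8\eta,\ (\bar n/K)^{3/2}\}$. This is at least $K_1\sqrt{\bar n}$, and Eq. (E1) again holds. Since $\bar\eta\ge\frac12$, we have $4\eta a_2s/\bar\eta\le3$, so Eq. (E7) gives (E2). Also $r\le c_1\bar\eta s^{3/2}$, so $r/2\sqrt s$ is at most half the lower bound on $\delta_R$ from Eq. (E3). Hence

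$$
\delta^2\ge\frac{c_1}8\sqrt{\bar ns}=\frac{c_1}8\min\left\{\frac{\bar n^{2/3}}{2\eta^{1/3}},\ \frac{\bar n}{\sqrt K}\right\}.\tag{E9}
$$

In their respective ranges of $\eta$, Eqs. (E8) and (E9) each exceed a universal multiple of $\bar\eta\bar n/(1+\eta\bar\eta\bar n)^{1/3}$.

Finally, the thermal state of mean $\bar n$ is a Gaussian mixture of displaced thermal states with the chosen $s$, which does not depend on $r$. In this mixture $r^2$ is exponentially distributed, with mean $2(\bar n+\frac12-s_+)\in[\bar n,2\bar n]$. It lies in $[\bar n,4\bar n]$ with probability at least $e^{-1}-e^{-4}>\frac13$. Since $\mathcal E$ is the average of $\delta^2$ over the mixture, Eq. (8) follows.

## References

[1] J. D. Cohen *et al.*, Nature **520**, 522 (2015); arXiv:1410.1047.

[2] S. M. Meenehan *et al.*, Phys. Rev. X **5**, 041002 (2015).

[3] I. Galinskiy, Y. Tsaturyan, M. Parniak, and E. S. Polzik, Optica **7**, 718 (2020).

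[4] S. Hong *et al.*, Science **358**, 203 (2017).

[5] Y. S. S. Patil *et al.*, Phys. Rev. Lett. **128**, 183601 (2022).

[6] T. A. Palomaki, J. D. Teufel, R. W. Simmonds, and K. W. Lehnert, Science **342**, 710 (2013).

[7] R. D. Delaney, A. P. Reed, R. W. Andrews, and K. W. Lehnert, Phys. Rev. Lett. **123**, 183603 (2019).

[8] V. B. Braginsky and F. Ya. Khalili, *Quantum Measurement* (Cambridge University Press, 1992).

[9] P. Arrangoiz-Arriola *et al.*, Nature **571**, 537 (2019).

[10] T. Makihara *et al.*, "Quantum jumps of sound," arXiv:2610.10714 (2026).

[11] H. Miao, S. Danilishin, T. Corbitt, and Y. Chen, Phys. Rev. Lett. **103**, 100402 (2009).

[12] H. M. Wiseman, Phys. Rev. Lett. **75**, 4587 (1995).

[13] L. S. Martin, W. P. Livingston, S. Hacohen-Gourgy, H. M. Wiseman, and I. Siddiqi, Nat. Phys. **16**, 1046 (2020).

[14] N. M. Sullivan, B. Braverman, J. Upham, and R. W. Boyd, arXiv:2311.13515 (2023).

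[15] K. Miyata *et al.*, Phys. Rev. A **93**, 022301 (2016).

[16] R. S. Bondurant and J. H. Shapiro, Phys. Rev. D **30**, 2548 (1984); M. Kitagawa and Y. Yamamoto, Phys. Rev. A **34**, 3974 (1986).

[17] N. Lörch, J. Qian, A. Clerk, F. Marquardt, and K. Hammerer, Phys. Rev. X **4**, 011015 (2014).

[18] R. L. Hudson and K. R. Parthasarathy, Commun. Math. Phys. **93**, 301 (1984); C. W. Gardiner and M. J. Collett, Phys. Rev. A **31**, 3761 (1985).

[19] M. Ozawa, Phys. Rev. Lett. **88**, 050402 (2002).

[20] B. M. Escher, R. L. de Matos Filho, and L. Davidovich, Nat. Phys. **7**, 406 (2011).
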